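\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Fully Nonlinear Grad Equations: Existence without Convexity and Classical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $F(D^2u)=g(|u\geq u(x)|)$, considered by Caffarelli and Tomasetti for convex $F$ in the class $W^{2,p}$. We solve it for every uniformly elliptic $F$, provided that $g$ never passes from negative to positive values. If $g$ is H\"older continuous, so is the right hand side, apart from at most one jump. When $g$ does not change sign there is no jump, and for convex or concave $F$ the solution is $C^{2,\alpha}$, with no assumption on its critical points. For Lipschitz $g$ without zeros, smooth data and smooth convex $F$, we obtain the optimal interior regularity $C^{2,1/2}$. We also prove uniqueness for a class of nonincreasing $g$.
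\end{abstract}

\section*{Introduction}

This paper is about the problem
\begin{equation}\label{pde}
\begin{cases}
F(D^2u(x))=g\big(|u\geq u(x)|\big) & \text{in }\Omega,\\
u=\psi & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $|u\geq t|$ is the Lebesgue measure of $\{y\in\Omega:u(y)\geq t\}$. Throughout, $\Omega\subset\R^n$ is a bounded connected Lipschitz domain, and $\psi:\partial\Omega\to\R$ and $g:[0,|\Omega|]\to\R$ are continuous. The operator satisfies $F(0)=0$ and
\[
\M^-(X-Y)\leq F(X)-F(Y)\leq\M^+(X-Y)
\]
for all symmetric matrices $X,Y$. Here $\M^+(X)=\Lambda\tr X_+-\lambda\tr X_-$ and $\M^-(X)=-\M^+(-X)$ are the Pucci operators with constants $0<\lambda\leq\Lambda$. Convexity of $F$ is assumed only where we say so. We will often use the sign condition
\begin{equation}\label{S}
\text{there are no $s_1<s_2$ with $g(s_1)<0<g(s_2)$.}\tag{S}
\end{equation}
It holds if $g\geq0$, if $g\leq0$, and if $g$ is nonincreasing.
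\bigskip

Problem \eqref{pde} is a model for Grad's equations for a confined plasma \cite{grad}. Such models were studied for the Laplacian by Mossino and Temam \cite{mt} and by Laurence and Stredulinsky \cite{ls}. The main theorem of Caffarelli and Tomasetti \cite{ct} states that \eqref{pde} has a solution in $W^{2,p}(\Omega)$ when $F$ is convex, $\partial\Omega\in C^{1,1}$ and $\psi\in W^{2,p}$. They reach $C^{2,\alpha}$ only under a lower bound for $|\nabla u|$. Asymptotically convex operators were considered later, in Sobolev and BMO classes, by Zhang, Jin, Ma and Zhang \cite{zjmz} and by Bessa, Biswas and Soares \cite{bbs}. For $F=\Delta$, $\psi=0$ and a class of monotone Lipschitz $g$, Caffarelli, Farah and Restrepo \cite{cfr} proved uniqueness, $C^{1,1}$ regularity and growth bounds at the maximum of $u$. They left further regularity open, because of the critical points.

One point about these results needs care. The theorem of \cite{ct} is stated for every continuous $g$. In the last step of its proof (we refer to the arXiv version), convergence of the regularized right hand sides is deduced from convergence of the solutions, by a computation made for a fixed regularization parameter. This convergence holds when all level sets of the limit are null, but it does not follow in general; see Examples \ref{osc} and \ref{additive}. We therefore do not use that theorem. Under \eqref{S} we prove it, for all $F$. Without \eqref{S} we prove in general only that there is a supersolution which satisfies the equation outside its flat parts. Whether an exact solution always exists in that case is left open.
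\bigskip

Our main tool is an estimate for the measure of the band $\{t<u<t+h\}$ by a power of $h$, with no hypothesis on $\nabla u$. It comes from the observation that the \emph{square root} of a nonnegative subsolution still satisfies the one sided $W^{2,\varepsilon}$ estimate of Lin \cite{lin}. To prove this we adapt Mooney's method of sliding paraboloids \cite{mooney}. For related sublevel set estimates see \cite{ccw,st}.
\bigskip

Section 1 fixes the notion of solution. Section 2 contains the main theorem, whose proof has four steps:
\begin{itemize}
\item estimate the measure of thin bands;
\item solve the regularized problem of \cite{ct};
\item pass to the limit, using the band estimate on the flat parts;
\item use the same estimate to get a modulus of continuity for the right hand side.
\end{itemize}
That section ends with uniqueness and some examples. In Section 3 we show that, for H\"older $g$ of any sign, convex or concave $F$ and smooth data, every solution is classical wherever the right hand side is not zero. For Lipschitz $g$ and smooth $F$ we find the best exponent. The results quoted from the literature are stated in Appendix A.

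\section{Preliminary Definitions}

Fix $p\in(n,\infty)$. We use the following notion from \cite{ccks}.

\begin{defn}
Let $f\in L^\infty(\Omega)$. A function $u\in C(\Omega)$ is a \textbf{$W^{2,p}$-viscosity subsolution} of $F(D^2u)=f$ if
\[
\operatorname*{ess\,lim\,sup}_{x\to x_0}\big(F(D^2\varphi(x))-f(x)\big)\geq0
\]
whenever $\varphi\in W^{2,p}_{loc}(\Omega)$ and $u-\varphi$ has a local maximum at $x_0$. Supersolutions are defined symmetrically, and a solution is both.
\end{defn}

All equations are understood in this sense. For continuous $f$ it agrees with the usual viscosity sense \cite{ccks}. Given $u\in C(\Ob)$, put
\[
\mu_u(t)=|u\geq t|,\qquad f_u(x)=g\big(\mu_u(u(x))\big).
\]
A solution of \eqref{pde} is a function $u\in C(\Ob)$ with $F(D^2u)=f_u$ in $\Omega$ and $u=\psi$ on $\partial\Omega$.

\begin{defn}
A \textbf{plateau} of $u$ is a level set $\{u=t\}$ of positive measure. We write $P_u$ for the union of the plateaus, of which there are at most countably many.
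\end{defn}

The function $\mu_u$ is nonincreasing and left continuous. Its right limit at $t$ is $|u>t|$, so it jumps exactly at the levels of the plateaus.

\begin{rmk}\label{flat}
If $u$ has a second order Taylor expansion at a density point of $\{u=t\}$, then its gradient and Hessian vanish there. Hence, by Theorem \ref{ae}, $F(D^2u)=f$ implies $f=0$ a.e.\ on $P_u$. In particular, a solution of \eqref{pde} can have a plateau at level $t$ only if $g(\mu_u(t))=0$. For $u\in W^{2,p}$ this is the argument of \cite[Remark 3.1]{ct}.
\end{rmk}

We set $\Omega_r=\{x\in\Omega:\dist(x,\partial\Omega)>r\}$. Since $\Omega$ is Lipschitz, $|\Omega\setminus\Omega_r|\leq Cr$. We also define $C_0$ and $\sigma\in(0,1/2)$ by
\[
C_0=(7\Lambda/\lambda)^n,\qquad 2^{-\sigma}=1-1/C_0.
\]

\section{Main result}

\begin{thm}\label{main}
Let $\Omega$, $F$, $\psi$ and $g$ be as in the introduction.
\begin{enumerate}
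\item[(a)] There is $u\in C(\Ob)$ with $u=\psi$ on $\partial\Omega$ such that
\begin{equation}\label{relaxed}
F(D^2u)=f_u\,\chi_{\Omega\setminus P_u}\ \text{ in }\Omega,\qquad f_u\geq0\ \text{ on }P_u.
\end{equation}
\item[(b)] If $g$ satisfies \eqref{S}, then \eqref{pde} has a solution $u$ for which
\[
g\big(|u\geq u(x)|\big)=\phi(u(x))+j\,\chi_{\{u>\tau\}}(x),
\]
with $\phi\in C(\R)$, $j\geq0$ and $\tau\in\R$. If $g\geq0$ or $g\leq0$, then $j=0$.
\item[(c)] If in addition $g\in C^{0,\gamma}$, with $0<\gamma\leq1$, then
\[
\|\phi\|_{C^{0,\beta}(\R)}\leq C,\qquad\beta=\frac{\sigma\gamma}{2(1+\sigma\gamma)},
\]
where $C$ depends only on $n,\lambda,\Lambda,\gamma,\Omega,\|g\|_{C^{0,\gamma}}$ and $\|\psi\|_{L^\infty}$.
\end{enumerate}
If $g$ has no zero in $(0,|\Omega|]$, then every solution has the properties in (b) and (c).
\end{thm}

Theorem \ref{reg} turns this into regularity of $u$. Indeed, it shows first that $u$ is Lipschitz, so that $\phi(u)\in C^{0,\beta}$, and then gives the following.

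\begin{cor}\label{classical}
Let $F$ be convex or concave, let $g$ satisfy \eqref{S}, and let $u$ be the solution in (b). If $\partial\Omega\in C^{1,1}$ and $\psi\in W^{2,p}(\Omega)$, then $u\in W^{2,p}(\Omega)$, with the estimate of Theorem \ref{reg}. If $g\in C^{0,\gamma}$ and $\alpha=\min\{\beta,\bar\alpha\}$, with $\bar\alpha$ as in that theorem, then:
\begin{enumerate}
\item[(i)] $u\in C^{2,\alpha}_{loc}(\Omega\setminus\{u=\tau\})$.
\item[(ii)] If $g$ does not change sign, then $u\in C^{2,\alpha}_{loc}(\Omega)$. If moreover $\partial\Omega$ and $\psi$ are $C^{2,\alpha}$, then
\[
\|u\|_{C^{2,\alpha}(\Ob)}\leq C\big(n,\lambda,\Lambda,\gamma,\Omega,\|g\|_{C^{0,\gamma}},\|\psi\|_{C^{2,\alpha}}\big).
\]
\end{enumerate}
\end{cor}

In the model case $g(s)=-s$ of \cite{ct}, (ii) applies to every solution. When $g$ changes sign there may be no $C^2$ solution at all (Example \ref{jump}).
\bigskip

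We begin the proof by showing that a nonnegative subsolution vanishes to fourth order at most of its zeros. Its square root $w$ satisfies an inequality with the singular term $|\nabla w|^2/w$. This term is bounded at the points where a paraboloid touches $w$ from above, because the paraboloid must stay nonnegative.

\begin{lemma}\label{root}
Let $v\in C(\Ob)$ satisfy $0\leq v\leq L$ and $\M^+(D^2v)\geq-K\sqrt v$ in $\Omega$, with $K\geq0$. For $a>0$ let
\[
Z_a=\Big\{x\in\Omega:\ v(x)=0\text{ and }\sqrt{v(y)}>\tfrac a2|y-x|^2\text{ for some }y\in\Ob\Big\}.
\]
Then $|Z_a|\leq Ca^{-\sigma}$, with $C=C(n,\lambda,\Lambda,\Omega,K,L)$.
\end{lemma}

\begin{proof}
\textit{Regularization.} Let $\omega_v$ be a modulus of continuity of $v$. For small $\eta>0$ define $w=w_\eta>0$ on $\Ob$ by
\[
w(x)^2=\max_{y\in\Ob}\Big\{v(y)-\frac{|x-y|^2}{\eta}\Big\}+\eta+\omega_v(\sqrt{\eta L}).
\]
Then $w$ is locally semiconvex, $w\leq A:=\sqrt L+1$, and $w_\eta\to\sqrt v$ uniformly as $\eta\to0$. A maximizing $y$ satisfies $|x-y|\leq\sqrt{\eta L}$, and hence $v(y)\leq w(x)^2$. By the usual property of sup-convolutions,
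\begin{equation}\label{weq}
\M^+\big(2wD^2w+2\nabla w\otimes\nabla w\big)\geq-Kw\quad\text{a.e.\ in }\Omega_{\sqrt{\eta L}}.
\end{equation}

Let $G_a$ be the set of points of $\Omega$ at which $w$ is touched from above, on all of $\Ob$, by a paraboloid with Hessian $aI$. These sets are relatively closed and increase with $a$. Put $E_a=\Omega\setminus G_a$. By semiconvexity, $w$ is differentiable at the points of $G_a$, and $\nabla w$ is locally Lipschitz on $G_a$. Moreover,
\begin{equation}\label{grad}
|\nabla w(y)|^2\leq2a\,w(y)\quad\text{if $y\in G_a$ and $\dist(y,\partial\Omega)\geq\sqrt{2w(y)/a}$.}
\end{equation}
Indeed, the paraboloid is nonnegative on $\Ob$, so $0\leq w(y)-s|\nabla w(y)|+as^2/2$ for $s=\sqrt{2w(y)/a}$.

\textit{Sliding paraboloids.} This step follows \cite{mooney}. Let $a\geq a_0:=1+K/\Lambda$ and $r=\sqrt{2A/a}$, and assume $\sqrt{\eta L}<r$. Put $U=\frac a2|x|^2-w$, and let $\Gamma$ be the supremum of the affine functions that lie below $U$ on $\Ob$. Since $\frac a2|x|^2-A$ is convex, $U-A\leq\Gamma\leq U$ on $\Ob$.

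Given $x\in E_a\cap\Omega_{2r}$, choose $q\in\partial\Gamma(x)$ and a point $y\in\Ob$ that minimizes
\[
\big[U(y)-\Gamma(x)-q\cdot(y-x)\big]+\tfrac a2|y-x|^2.
\]
The bracket is nonnegative, and the value at $y=x$ is at most $A$. So $|y-x|\leq r$, $y\in G_{2a}\cap\Omega_r$, and $\nabla U(y)=q-a(y-x)$. If $y$ were in $G_a$, we would have $\nabla U(y)\in\partial\Gamma(y)$. Monotonicity of $\partial\Gamma$ would give $-a|y-x|^2\geq0$, and so $x=y\in G_a$, which is false. Thus
\[
y\in S:=(G_{2a}\setminus G_a)\cap\Omega_r,\qquad x+\frac qa=T(y):=2y-\frac{\nabla w(y)}a.
\]
By monotonicity again, the map $x\mapsto x+q/a$ does not decrease distances. Hence $|E_a\cap\Omega_{2r}|\leq|T(S)|$.

At a.e.\ point of $S$ the matrix $N=2I-D^2w/a$ is nonnegative, and $|\nabla w|^2\leq4aw$ by \eqref{grad}. Then \eqref{weq} gives
\[
a(2n\Lambda-\lambda\tr N)\geq\M^+(D^2w)\geq-K/2-4\Lambda a\geq-5\Lambda a.
\]
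So $\det N\leq(\tr N/n)^n\leq C_0$, and the area formula yields
\[
|E_a\cap\Omega_{2r}|\leq C_0|S|\leq C_0\big(|E_a|-|E_{2a}|\big).
\]
Therefore $|E_{2a}|\leq2^{-\sigma}|E_a|+Ca^{-1/2}$. We iterate from $a_0$ and use $\sigma<1/2$. For each fixed $a>0$ and all small $\eta$ we get $|E_a|\leq Ca^{-\sigma}$, with $C$ independent of $a$ and $\eta$.

\textit{The limit $\eta\to0$.} Suppose that $v(x)=0$ and that $x\in G_a$ along a sequence $\eta\to0$. Then $w_\eta(x)\to0$, and $\nabla w_\eta(x)\to0$ by \eqref{grad}. In the limit, $\sqrt{v(y)}\leq\frac a2|y-x|^2$ on $\Ob$. So each point of $Z_a$ lies in $E_a$ for all small $\eta$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{lemma}[Band estimate]\label{band}
Let $u\in C(\Ob)$ solve $F(D^2u)=f(u)$, with $f$ Borel and $|u|,|f|\leq M$. Let $I$ be an interval with endpoints $t$ and $t+h$, and let $\delta,H>0$. Assume one of the following:
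\begin{enumerate}
\item[(i)] $f\leq-\delta$ on $I$, and $f\leq0$ on $[t-H,t]$;
\item[(ii)] $f\geq\delta$ on $I$, and $f\geq0$ on $[t+h,t+h+H]$.
\end{enumerate}
Then $|\{u\in I\}|\leq C(\sqrt h/\delta)^\sigma$, with $C=C(n,\lambda,\Lambda,\Omega,M,H)$.
\end{lemma}

\begin{proof}
Replacing $u$ by $-u$ and $F(X)$ by $-F(-X)$ reduces (ii) to (i). By Remark \ref{flat} we may take $I$ open. It is enough to prove the bound for
\[
E=\{t+h/2\leq u<t+h\},
\]
since we can then apply it with $2^{-i}h$ in place of $h$ and sum over $i\geq0$.

Assume $E\neq\emptyset$ and let $v=(t+h/2-u)_+$, so that $v\leq2M$. If $v>0$ and $f(u)>0$ at some point, then $v>H$ there. Hence $f(u)\leq K\sqrt v$ in $\{v>0\}$, with $K=M/\sqrt H$. It follows that $\M^+(D^2v)\geq-K\sqrt v$ in that set. The same viscosity inequality holds at the zeros of $v$, since they are minima.

Put $\kappa=\delta/(4n\Lambda)$ and $\ell=\sqrt{h/\kappa}$, and let $x\in E\cap\Omega_\ell$. We claim that $u\leq t$ somewhere in $\overline B_\ell(x)$. Otherwise $u(y)+\kappa|y-x|^2>t+h>u(x)$ on $\partial B_\ell(x)$. This function of $y$ then has an interior minimum, at a point where $t<u<t+h$. There the equation gives $F(-2\kappa\,\mathrm{Id})\leq-\delta$, whereas $F(-2\kappa\,\mathrm{Id})\geq-2n\Lambda\kappa=-\delta/2$. This proves the claim.

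So there is $y\in\overline B_\ell(x)$ with
\[
\sqrt{v(y)}\geq\sqrt{h/2}>\tfrac a2\ell^2,\qquad a:=\kappa/\sqrt h.
\]
Thus $E\cap\Omega_\ell\subset Z_a$. Since $\ell=\sqrt\kappa/a\leq C/a$, Lemma \ref{root} gives $|E|\leq Ca^{-\sigma}+C/a$. This is the required bound if $a\geq1$, and for $a<1$ the bound is trivial.
\end{proof}

\begin{rmk}\label{sign}
Let $f=g\circ m$, where $m$ is nonincreasing and $g$ satisfies \eqref{S}. If $f(t)<0$, then $f\leq0$ on $(-\infty,t]$. If $f(t)>0$, then $f\geq0$ on $[t,\infty)$. So the second condition in (i) or (ii) follows from the first, with $H=1$.
\end{rmk}

Next we solve the regularized problem of \cite{ct}. For $\varepsilon>0$ and $v\in C(\Ob)$ let
\[
\mu_v^\varepsilon(t)=\frac1\varepsilon\int_0^\varepsilon\mu_v(t-h)\,dh
=\int_\Omega\min\Big\{1,\Big(1+\frac{v(y)-t}{\varepsilon}\Big)_+\Big\}\,dy.
\]

\begin{lemma}\label{approx}
There is $u_\varepsilon\in C(\Ob)$ with $F(D^2u_\varepsilon)=g(\mu^\varepsilon_{u_\varepsilon}(u_\varepsilon))$ in $\Omega$ and $u_\varepsilon=\psi$ on $\partial\Omega$.
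\end{lemma}

\begin{proof}
By the second formula for $\mu_v^\varepsilon$, the map $v\mapsto g(\mu_v^\varepsilon(v))$ is continuous from $C(\Ob)$ to itself. Its values are bounded by $\|g\|_{L^\infty}$. Let $Tv$ solve the Dirichlet problem with this right hand side. By Theorem \ref{dir}, $T$ is well defined and has relatively compact range. By uniqueness and Theorem \ref{stab}, it is continuous. Schauder's theorem gives a fixed point.
\end{proof}

The next lemma will be used twice, first with $m_k=\mu_{u_k}^{\varepsilon_k}$ and then with $m_k=\mu_{u_k}$.

\begin{lemma}\label{limit}
Let $g_k\to g$ in $C([0,|\Omega|])$, $u_k\to u$ in $C(\Ob)$, and $0\leq\varepsilon_k\to0$. Suppose that $F(D^2u_k)=g_k(m_k(u_k))$, where $m_k$ is nonincreasing and
\[
\mu_{u_k}(s)\leq m_k(s)\leq\mu_{u_k}(s-\varepsilon_k)\quad\text{for all }s\in\R.
\]
Then $u$ satisfies \eqref{relaxed}. If every $g_k$ satisfies \eqref{S}, then $F(D^2u)=f_u$.
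\end{lemma}

\begin{proof}
Let $f_k=g_k\circ m_k$ and $d_k=\|u_k-u\|_{L^\infty}$. Then
\begin{equation}\label{sandwich}
\mu_u(s+d_k)\leq m_k(s)\leq\mu_u(s-d_k-\varepsilon_k).
\end{equation}
Hence $f_k(u_k)\to f_u$ pointwise outside $P_u$. By Theorem \ref{stab}, $u$ is a subsolution with right hand side $\liminf f_k(u_k)$ and a supersolution with right hand side $\limsup f_k(u_k)$. Theorem \ref{ae} and Remark \ref{flat} now give the equation in \eqref{relaxed}.

Let $P=\{u=t\}$ be a plateau, and put $a=|u>t|$ and $b=|u\geq t|$. It remains to show that $g(b)\geq0$, with equality if the $g_k$ satisfy \eqref{S}.

Suppose $g(b)\neq0$. Choose $\delta>0$ and $0<\eta<b-a$ such that, for large $k$, $g_k$ has the sign of $g(b)$ and $|g_k|\geq\delta$ on $[b-\eta,b+\eta]\cap[0,|\Omega|]$. Choose $H>0$ with $\mu_u(t-2H)\leq b+\eta$. By \eqref{sandwich}, for large $k$,
\begin{equation}\label{upper}
m_k(s)\leq b+\eta\quad\text{for all }s\geq t-d_k-H.
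\end{equation}
Consider the sets
\begin{align*}
I_k&=\{s\in[t-d_k,t+d_k]:m_k(s)\geq b-\eta\},\\
X_k&=\{x\in\Omega:m_k(u_k(x))<b-\eta\}.
\end{align*}
The set $X_k$ is an increasing union of sets $\{u_k\geq s\}$ of measure at most $m_k(s)<b-\eta$. So $|X_k|\leq b-\eta$. By \eqref{sandwich}, each point of $\{u>t\}$ belongs to $X_k$ for large $k$. Therefore
\[
\limsup_{k\to\infty}|P\cap X_k|\leq b-\eta-a=|P|-\eta.
\]
Since $P\setminus X_k\subset\{u_k\in I_k\}$, we obtain
\begin{equation}\label{mass}
\liminf_{k\to\infty}|\{u_k\in I_k\}|\geq\eta.
\end{equation}
For large $k$, $I_k$ is thus a nonempty interval, with left endpoint $t-d_k$ and length at most $2d_k\to0$.

If $g(b)<0$, then \eqref{upper} shows that $f_k\leq-\delta$ on $I_k\cup[t-d_k-H,t-d_k]$. Case (i) of Lemma \ref{band} contradicts \eqref{mass}. If $g(b)>0$, then $f_k\geq\delta$ on $I_k$. When the $g_k$ satisfy \eqref{S}, case (ii) applies by Remark \ref{sign} and gives the same contradiction.
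\end{proof}

\begin{lemma}\label{modulus}
Let $g$ satisfy \eqref{S} and have the nondecreasing modulus of continuity $\omega$. Let $u$ solve \eqref{pde} with $|u|,|g|\leq M$, and put $f=g\circ\mu_u$. If $\mu_u$ is continuous on $[t_1,t_2]$ and $d=|f(t_2)-f(t_1)|>0$, then
\[
d\leq4\,\omega\Big(C\big(\sqrt{t_2-t_1}/d\big)^\sigma\Big),\qquad C=C(n,\lambda,\Lambda,\Omega,M).
\]
Hence, on any interval where $\mu_u$ is continuous, $f$ has a modulus of continuity that depends only on $\omega$ and $C$. This modulus is a multiple of $s^\beta$ if $\omega$ is a multiple of $s^\gamma$.
\end{lemma}

\begin{proof}
One of $|f(t_1)|$, $|f(t_2)|$ is at least $d/2$. By continuity there is an interval $[t',t'']\subset[t_1,t_2]$ on which $|f|\geq d/4$, and such that $|f(t')-f(t'')|=d/4$. Then $d/4\leq\omega(|\{t'\leq u<t''\}|)$, and we apply Lemma \ref{band} and Remark \ref{sign}. In the H\"older case the inequality reads $d^{1+\sigma\gamma}\leq C(t_2-t_1)^{\sigma\gamma/2}$.
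\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{dir}, the functions of Lemma \ref{approx} converge uniformly along a sequence $\varepsilon_k\to0$. Lemma \ref{limit} proves (a), and shows that \eqref{pde} has a solution whenever \eqref{S} holds. If $g$ has no zero in $(0,|\Omega|]$, then no solution has a plateau, and Lemma \ref{modulus} gives the last assertion of the theorem.

For general $g$ satisfying \eqref{S} we have to select the solution. If $g\geq0$, let $g_k=g+1/k$. Otherwise, if $g\leq0$, let $g_k=g-1/k$. If $g$ changes sign, there is $z\in(0,|\Omega|)$ with $g\geq0$ on $[0,z]$ and $g\leq0$ on $[z,|\Omega|]$, and we let $g_k(s)=g(s)+(z-s)/k$. Each $g_k$ satisfies \eqref{S}, so there is a solution $u_k$ of \eqref{pde} with $g_k$ in place of $g$. These solutions are uniformly bounded. Put $f_k=g_k\circ\mu_{u_k}$.

In the first two cases $u_k$ has no plateau. In the third case $z$ is the only zero of $g_k$. So $u_k$ has at most one plateau, at a level $\tau_k$ with $\mu_{u_k}(\tau_k)=z$, and there $f_k$ jumps from $0$ to $j_k=g_k(|u_k>\tau_k|)\geq0$. When there is no plateau we put $j_k=\tau_k=0$. In all cases
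\[
\phi_k=f_k-j_k\chi_{(\tau_k,\infty)}
\]
is continuous. We apply Lemma \ref{modulus} on each side of $\tau_k$. It shows that the $\phi_k$ are equicontinuous, and that they are bounded in $C^{0,\beta}(\R)$ if $g\in C^{0,\gamma}$.

Along a subsequence, $u_k\to u$ uniformly, $\phi_k\to\phi$ locally uniformly, $j_k\to j$ and $\tau_k\to\tau$. By Lemma \ref{limit}, $u$ solves \eqref{pde}. By \eqref{sandwich}, the identity $g\circ\mu_u=\phi+j\chi_{(\tau,\infty)}$ holds outside a countable set. Both sides are left continuous, so it holds everywhere. This proves (b) and (c).
\end{proof}

\begin{rmk}
If $\psi$ is constant and $g(|\Omega|)\leq0$, then (b) and (c) hold with $j=0$, even if \eqref{S} fails. We may assume that $g$ has a zero; let $z$ be the largest one. Apply the theorem to $g\chi_{[z,|\Omega|]}\leq0$. The solution satisfies $u\geq\psi$, so it attains its maximum in $\Omega$. If $\mu_u(\max u)<z$, then $F(D^2u)=0$ near the maximum points. The strong maximum principle makes $u$ constant, which is absurd because $z\leq|\Omega|$. So $\mu_u(u)\geq z$ everywhere, and $u$ solves \eqref{pde} for $g$ itself.
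\end{rmk}

We turn to uniqueness. In \cite{cfr} it is proved for zero boundary data, Lipschitz $g$ and operators with a scaling property. Our argument needs none of these. Like theirs, it uses translations and the ordering of superlevel sets at a contact point; for the latter see also \cite{sl}.

\begin{thm}\label{unique}
Let $g$ be nonincreasing, with at most one zero and with $g(|\Omega|)\neq0$. If $u,v\in C(\Ob)$ satisfy $F(D^2u)=f_u$ and $F(D^2v)=f_v$, then
\[
\max_{\Ob}(u-v)=\max_{\partial\Omega}(u-v).
\]
In particular \eqref{pde} has exactly one solution.
\end{thm}

\begin{proof}
Suppose not. Then, for small $\rho>0$, all maximizers of $u(x)-v(y)$ among $x,y\in\Ob$ with $|x-y|\leq\rho$ lie in $\Omega\times\Omega$. Let $(x_0,y_0)$ be any of them, and put $t=u(x_0)$, $s=v(y_0)$. Thus
\begin{equation}\label{order}
v(y)-s\geq u(x)-t\quad\text{whenever }|x-y|\leq\rho.
\end{equation}
We claim that
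\begin{equation}\label{strict}
|u\geq t|<|v>s|.
\end{equation}
First, $t>\min u$. Otherwise \eqref{order} with $y=y_0$ gives a plateau at the minimum of $u$, and so $g(|\Omega|)=0$. Since $\Omega$ is connected, the open set
\[
\{y\in\Omega:0<\dist(y,\{u\geq t\})<\rho\}
\]
is therefore nonempty, and \eqref{order} gives $|u\geq t|<|v\geq s|$. This is \eqref{strict}, unless $v$ has a plateau at level $s$.

In that case $|v\geq s|$ is the zero of $g$, so $g(|u\geq t|)>0$. Hence $u$ has no plateau at level $t$, and $f_u$ is bounded below by a positive constant near $x_0$. So $x_0$ is not a maximum point of $u$, and $\{u>t\}\neq\emptyset$. Enlarging this set in the same way, we get $|u\geq t|=|u>t|<|v>s|$. The claim is proved.

Choose $r$ strictly between the two sides of \eqref{strict}. Then $\mu_u(u)<r$ near $x_0$ and $\mu_v(v)>r$ near $y_0$. So $F(D^2u)\geq g(r)$ near $x_0$ and $F(D^2v)\leq g(r)$ near $y_0$. Let $e=y_0-x_0$. By Theorem \ref{smp}, $u-v(\cdot+e)$ is constant near $x_0$. The argument applies to every maximizer. Hence the nonempty compact set $\{x:(x,x+e)\text{ is a maximizer}\}$ is open in $\R^n$, which is impossible.
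\end{proof}

The following examples show the role of the hypotheses. In all of them $F=\Delta$, and $\omega_n=|B_1|$.

\begin{ex}[The jump occurs]\label{jump}
Let $\Omega=B_4\setminus\overline B_1$ and $g(s)=\omega_n(3^n-1)-s$. Let $u$ be the radial $C^{1,1}$ function that vanishes for $2\leq|x|\leq3$ and solves $\Delta u=\omega_n(3^n-|x|^n)$ in the rest of $\Omega$. There $u$ is strictly decreasing in $|x|$, so $|u\geq u(x)|=\omega_n(|x|^n-1)$. On the plateau $f_u=0$. Thus $u$ solves \eqref{pde} with locally constant boundary data, and by Theorem \ref{unique} it is the only solution. Its Laplacian jumps across $|x|=2$.
\end{ex}

\begin{ex}[Selection is needed]
Let $\Omega=B_1$, $\psi=0$ and $g(s)=|\Omega|-s\geq0$. For each $r\in[0,1]$, take the radial $C^{1,1}$ function that is constant in $B_r$, solves $\Delta u=\omega_n|x|^n$ outside $B_r$, and vanishes on $\partial B_1$. All these functions solve \eqref{pde}, and for $0<r<1$ they are not $C^2$. So Corollary \ref{classical}(ii) does not hold for every solution, and Theorem \ref{unique} fails if $g(|\Omega|)=0$.
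\end{ex}

\begin{ex}[Lemma \ref{limit} needs \eqref{S}]\label{osc}
Let $\Omega=(0,1)$, $\psi=0$ and $g(s)=-\cos\pi s$. For $u_k=(2\pi k)^{-2}\sin2\pi kx$ we have $\cos(\pi|u_k\geq u_k(x)|)=\sin2\pi kx$, so $u_k$ solves \eqref{pde}. The sequence is bounded in $W^{2,\infty}$ and tends to $0$ in $C^1$. But $0$ is not a solution, since $g(1)=1$.
\end{ex}

\begin{ex}[A source term cannot be added]\label{additive}
Let $\Omega$ be a ball and $h(x)=|\{y\in\Omega:y_1\leq x_1\}|$. Then
\[
\Delta u=h(x)-|u\geq u(x)|\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\]
has no solution. Indeed, the level sets of $h$ are null, so a solution has no plateau. Then $h$ and $\mu_u(u)$ are both uniformly distributed on $[0,|\Omega|]$, and the second is a nonincreasing function of $u$. The Hardy--Littlewood rearrangement inequality gives
\[
-\int_\Omega|\nabla u|^2=\int_\Omega\big(h-\mu_u(u)\big)u\geq0.
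\]
So $u\equiv0$, which has a plateau. Thus the limit $\varepsilon\to0$ can really fail to produce a solution. In particular the existence statement in the arXiv version of \cite{zjmz}, which allows such a term, needs a further hypothesis.
\end{ex}

\section{Further Regularity}

The exponent in Corollary \ref{classical} is small. Once $D^2u$ is known to be continuous, it can be improved wherever the right hand side is not zero. The next theorem applies to every solution and does not require \eqref{S}.

\begin{thm}\label{sharp}
Let $F$ be convex or concave, let $g\in C^{0,\gamma}$ with $0<\gamma\leq1$, and let $\partial\Omega$ and $\psi$ be $C^{2,\alpha_0}$ for some $\alpha_0>0$. Let $u$ be any solution of \eqref{pde}. Then $\mathcal T=\{t:g(\mu_u(t))\neq0\}$ is open, and $\mu_u\in C^{0,1/2}_{loc}(\mathcal T)$. In the open set $\{x\in\Omega:f_u(x)\neq0\}$ we have $u\in C^{2,\alpha}_{loc}$, with
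\[
\alpha=\min\{\gamma/2,\bar\alpha\}\ \text{ in general},\qquad\alpha=\gamma/2\ \text{ if }F\in C^2.
\]
In particular, if $F\in C^2$ and $g$ is Lipschitz and has no zeros, then $u\in C^{2,1/2}_{loc}(\Omega)$.
\end{thm}

\begin{proof}
Let $t_0\in\mathcal T$. By Remark \ref{flat}, $\mu_u$ is continuous at $t_0$. So $g\circ\mu_u$ has constant sign and is bounded away from zero on some interval $[t_0-2H,t_0+2H]$. By Lemma \ref{band}, $\mu_u$ is H\"older continuous on $[t_0-H,t_0+H]$. By Theorem \ref{reg}, $u$ is Lipschitz, and for some $\alpha'>0$ it is locally $C^{2,\alpha'}$ in $\{x\in\Ob:|u-t_0|<H\}$, boundary points included.

On the compact set $X=\{x\in\Ob:|u-t_0|\leq H/2\}$ we have $F(D^2u)\neq0$, and hence $D^2u\neq0$. We can therefore cover $X$ by finitely many balls, in each of which $|u_{ee}|\geq c>0$ for a fixed unit vector $e$. Near $\partial\Omega$ we use here a local $C^2$ extension of $u$. If $|\varphi''|\geq c$ on a segment, then the set where $\varphi$ lies in a given interval of length $h$ has length at most $C\sqrt{h/c}$; this is the elementary van der Corput bound, see \cite{ccw}. We apply it on the chords parallel to $e$ and use Fubini's theorem. This gives
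\[
\mu_u(t)-\mu_u(t+h)\leq C\sqrt h\quad\text{whenever }[t,t+h]\subset[t_0-H/2,t_0+H/2].
\]
Thus $f_u$ is locally $C^{0,\gamma/2}$ in $\{f_u\neq0\}$, and Theorem \ref{reg} gives the first value of $\alpha$.

Now let $F\in C^2$, and suppose that $u\in C^{2,\alpha}_{loc}$ in that set. At a point $x_0$ of the set, let $A=DF(D^2u(x_0))$. Taylor's formula for $F$ gives
\[
\tr\big(A(D^2u(x)-D^2u(x_0))\big)=f_u(x)-f_u(x_0)+O(|x-x_0|^{2\alpha}).
\]
By the pointwise Schauder estimate for constant coefficients \cite[Chapter 8]{cc}, $u$ is $C^{2,\min\{2\alpha,\gamma/2\}}$ at $x_0$, locally uniformly in $x_0$. After finitely many steps the exponent reaches $\gamma/2$.
\end{proof}

The exponent $1/2$ cannot be improved. A degenerate critical point makes $\mu_u$ singular at its level, and the equation carries the singularity to the regular points of that level.

\begin{thm}\label{optimal}
Let $n\geq2$, $F=\Delta$ and $1/2<\alpha\leq1$. There are a ball $\Omega$, a negative nonincreasing Lipschitz function $g$, and $\psi\in C^{2,1/2}(\Ob)$, such that the unique solution of \eqref{pde} is not in $C^{2,\alpha}_{loc}(\Omega)$.
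\end{thm}

\begin{proof}
Fix an integer $k\geq3$ with $\theta:=1/2+1/k<\alpha$. Let $\phi(t)=\min\{t_+,t_0\}^\theta$, where $t_0\in(0,1)$ will be chosen later. No constant below depends on $t_0$.

\textit{A solution with a degenerate critical point.} We work in a disc $D_\rho$, $\rho\leq1$, of the plane $\zeta=x+iy$. Put $Q=-y^2/2+\operatorname{Re}\zeta^k$. Let $\mathcal K$ be the closed convex set of those $w\in C(\overline D_\rho)$ that are even in $y$ and satisfy $|w|\leq|\zeta|^k/2$. For $w\in\mathcal K$, the function $q=\phi(Q+w)$ satisfies
\begin{equation}\label{cusp}
0\leq q\leq2|\zeta|^{k/2+1}\chi_{\{y^2\leq3|\zeta|^k\}}.
\end{equation}
Hence $\int_{D_R}q\leq CR^{k+2}$ for $R\leq\rho$, and a dyadic sum gives $\int_{D_\rho}q(\xi)|\xi|^{-k-1}d\xi\leq C$. Here $d\xi$ is area measure. With $W(s)=(1-s)\exp(s+s^2/2+\dots+s^k/k)$, define
\[
Tw(\zeta)=\frac1{2\pi}\int_{D_\rho}\log|W(\zeta/\xi)|\,q(\xi)\,d\xi.
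\]
This is the logarithmic potential of $q$ plus a harmonic polynomial of degree at most $k$ with bounded coefficients. So $\Delta Tw=q$. The function $Tw$ is even in $y$, and $T:\mathcal K\to C(\overline D_\rho)$ is continuous and compact. We have
\[
\big|\log|W(s)|\big|\leq C|s|^{k+1}+\log_+\frac1{2|1-s|}.
\]
The first term contributes at most $C|\zeta|^{k+1}$ to $|Tw(\zeta)|$. The second vanishes unless $|\xi|<2|\zeta|$, and is at most $\log_+(|\zeta|/|\xi-\zeta|)$. Its integral over any horizontal line is thus at most $2|\zeta|$, and by \eqref{cusp} it contributes at most $C|\zeta|^{k+2}$. So $T\mathcal K\subset\mathcal K$ if $\rho$ is small.

Let $w$ be a fixed point of $T$, and put $u=Q+w$. Then
\[
\Delta u=\phi(u)-1,\qquad\|u\|_{C^{2,\theta}(\overline D_{\rho/2})}\leq C,\qquad u_{yy}(0)=-1.
\]
Fix $r\leq\rho/2$, independent of $t_0$, such that $-2\leq u_{yy}\leq-1/2$ in $D_r$ and $u(x,r/2)<0$ for $0\leq x\leq r/2$. Now choose $t_0=(r/2)^k/8$. We take $\Omega=B_r\subset\R^n$, regard $u$ as independent of the other $n-2$ variables, and let $\psi=u$.

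\textit{The function $g$.} Let $0<t\leq t_0$, and let $x>0$ satisfy $4t\leq x^k\leq8t$. Then $2t\leq u(x,0)\leq12t$ and $u_y(x,0)=0$. So $u(x,y)=t$ for exactly one $y\in(0,r/2)$. At that point $y^2/4\leq11t$ and $0<-u_y\leq2y\leq C\sqrt t$. These values of $x$ fill an interval of length $ct^{1/k}$. We change variables from $(x,y)$ to $(x,u)$, and let the other variables range over a ball of radius $r/2$. For $0\leq t_1<t_2\leq t_0$ this gives
\[
\mu_u(t_1)-\mu_u(t_2)\geq c\int_{t_1}^{t_2}t^{1/k-1/2}\,dt\geq c\,\big(\phi(t_2)-\phi(t_1)\big).
\]
Since $\phi$ is constant on each side of $[0,t_0]$, the inequality between the outer terms holds for all real $t_1<t_2$. As $\Delta u<0$, there are no plateaus, so $\mu_u$ maps $\R$ onto $[0,|\Omega|]$. Hence the formula $g(\mu_u(t))=\phi(t)-1$ defines a negative nonincreasing Lipschitz function $g$. With this $g$, $u$ solves \eqref{pde}, and by Theorem \ref{unique} it is the only solution.

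Finally, for $0<x<r/2$ the function $u(x,\cdot)$ has a zero in $(0,r/2)$, and $u_y<0$ there. Near that point $\Delta u=u_+^\theta-1$, which is not $C^{0,\alpha}$.
\end{proof}

\begin{rmk}
We do not determine the best exponent at the zeros of $f_u$. Nor do we know whether, for every convex $F$ and H\"older $g$, the solution of Theorem \ref{main} is $C^{1,1}$ across $\{u=\tau\}$ when $j>0$.
\end{rmk}

\appendix
\section{Appendix}

We list the known results used above. The domain and the operator are as in the introduction.

\begin{thm}[{\cite{ckls}; see \cite{cil} for uniqueness}]\label{dir}
For $f\in C(\Ob)$ and $\psi\in C(\partial\Omega)$ there is a unique $u\in C(\Ob)$ with $F(D^2u)=f$ in $\Omega$ and $u=\psi$ on $\partial\Omega$. For fixed $\psi$, the solutions with measurable right hand sides $|f|\leq M$ satisfy $|u|\leq\|\psi\|_{L^\infty}+CM$ and form a relatively compact subset of $C(\Ob)$.
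\end{thm}

\begin{thm}[{\cite[Theorem 3.8]{ccks}}]\label{stab}
Let $F(D^2u_k)=f_k$, with $f_k$ uniformly bounded, and let $u_k\to u$ locally uniformly. Then $u$ is a subsolution of $F(D^2u)=\liminf f_k$ and a supersolution of $F(D^2u)=\limsup f_k$.
\end{thm}

This form follows from the cited one because $(\liminf_i f_i-f_k)_+$ and $(f_k-\limsup_i f_i)_+$ tend to $0$ in $L^p$.

\begin{thm}[{\cite[Section 3]{ccks}}]\label{ae}
Let $u$ be a subsolution of $F(D^2u)=f_1$ and a supersolution of $F(D^2u)=f_2$, with $f_1,f_2\in L^\infty$. Then $u$ has a second order Taylor expansion a.e., and the pointwise value $f:=F(D^2u)$ satisfies $f_1\leq f\leq f_2$ a.e. Moreover, $u$ is a $W^{2,p}$-viscosity solution of $F(D^2u)=f$.
\end{thm}

We recall why the last sentence holds. Suppose that $u-\varphi$ has a local maximum at $x_0$, and that $F(D^2\varphi)\leq f-\varepsilon$ a.e.\ nearby. By the ABP estimate \cite[Proposition 3.3]{ccks}, the upper contact set of $u-\varphi-\eta|x-x_0|^2$ in a small ball has positive measure. At a.e.\ point of this set $D^2u\leq D^2\varphi+2\eta I$, so $f\leq f-\varepsilon+2n\Lambda\eta$. This is false for small $\eta>0$. The supersolution property is symmetric.

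\begin{thm}[{\cite[Theorem 5.3 and Proposition 4.9]{cc}}]\label{smp}
Suppose that $F(D^2u)\geq c\geq F(D^2v)$ in a ball, in the viscosity sense, with $c$ constant. If $u-v$ attains its maximum inside the ball, then it is constant.
\end{thm}

\begin{thm}[{\cite{cc,winter,ss,lz}}]\label{reg}
Let $F$ be convex or concave. Let $u\in C(\Ob)$ solve $F(D^2u)=f\in L^\infty(\Omega)$, with $u=\psi$ on $\partial\Omega$.
\begin{enumerate}
\item[(i)] We have $u\in W^{2,p}_{loc}(\Omega)$. If $\partial\Omega\in C^{1,1}$ and $\psi\in W^{2,p}(\Omega)$, then
\[
\|u\|_{W^{2,p}(\Omega)}\leq C\big(\|u\|_{L^\infty(\Omega)}+\|\psi\|_{W^{2,p}(\Omega)}+\|f\|_{L^p(\Omega)}\big).
\]
\item[(ii)] There is $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)\in(0,1)$ with the following property. Let $0<\alpha\leq\bar\alpha$ and $f\in C^{0,\alpha}(\Ob\cap B_{2r})$, and let $\partial\Omega$ and $\psi$ be $C^{2,\alpha}$ if the ball $B_{2r}$ meets $\partial\Omega$. Then $u\in C^{2,\alpha}(\Ob\cap B_r)$, with a bound in terms of $\|u\|_{L^\infty}$ and these data.
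\end{enumerate}
\end{thm}

\end{document}
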